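\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ca}{Cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[A short proof of the phase transition of capacity]{A short proof of the phase transition of capacity for uniform $G_\delta$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 31A15. Secondary: 11K60.}
\keywords{Logarithmic capacity, phase transition, limsup sets.}

\begin{abstract}
For each $n$, place $n$ equally spaced intervals of length $e^{-n^\alpha}$ in $[0,1]$. Kleptsyn and Quintino proved that the set of points covered infinitely often has zero logarithmic capacity for $\alpha>2$ and full capacity for $\alpha<2$. We give a short elementary proof of their theorem, in which the asymptotic analysis of interactions between intervals is replaced by one inequality that comes from periodicity. The same proof gives full capacity at the critical value $\alpha=2$, as they conjectured.
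\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The setting}
The \emph{energy} of a finite Borel measure $\mu$ on $[0,1]$ is
\[
I(\mu):=\iint \log\frac{1}{|x-y|}\,d\mu(x)\,d\mu(y).
\]
The kernel is nonnegative on $[0,1]^2$. When $\mu=f(x)\,dx$, we write $I(f)$ for $I(\mu)$.

\begin{defn}
A Borel set $E\subset[0,1]$ has \emph{logarithmic capacity}
\[
\Ca(E):=\sup_\mu e^{-I(\mu)},
\]
where $\mu$ runs over the probability measures with $\mu(E)=1$.
\end{defn}

One often asks in addition that the closed support of $\mu$ lie in $E$; the proofs below work for either convention. It is classical (see \cite[Appendix~A]{Si}) that
\begin{equation}\label{eq:arcsine}
\Ca([0,1])=e^{-I(\rho)}=\frac14,\qquad\text{where}\quad \rho(x):=\frac{1}{\pi\sqrt{x(1-x)}}.
\end{equation}
A subset of $[0,1]$ with this same capacity is said to have \emph{full capacity}.

Given lengths $0<r_n<1/n$, put
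\[
c_{j,n}:=\frac{2j+1}{2n},\qquad
V_n:=\bigcup_{j=0}^{n-1}\Bigl(c_{j,n}-\frac{r_n}{2},\,c_{j,n}+\frac{r_n}{2}\Bigr).
\]
We call $V_n$ the $n$-th \emph{level}. The \emph{uniform $G_\delta$-set} consists of the points that belong to infinitely many levels:
\[
S:=\bigcap_{m\ge1}U_m,\qquad U_m:=\bigcup_{n\ge m}V_n.
\]
Changing finitely many $r_n$ does not change $S$, so the condition $r_n<1/n$ matters only for large $n$. Kleptsyn and Quintino \cite{KQ} introduced these sets as a model for the exceptional parameters of random matrix products studied in \cite{GK}.

\subsection{Statement of results}
Our purpose is to give a short proof of the following theorem.

\begin{theorem}[Phase transition]\label{t:phase}
Let $r_n=e^{-n^\alpha}$ with $\alpha>0$. Then $\Ca(S)=0$ for $\alpha>2$, and $\Ca(S)=\Ca([0,1])$ for $\alpha\le2$.
\end{theorem}

For $\alpha\neq2$ this is the main result of Kleptsyn and Quintino \cite[Theorem~1.2]{KQ}. They conjectured the case $\alpha=2$, and we know of no earlier proof of it. Quintino \cite{Q} later reached the critical exponent for random centers, and for centers that satisfy certain distribution and spacing hypotheses, by averaging over many scales.

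The argument does not use the particular form of $r_n$, so we prove the following statement.

\begin{theorem}\label{t:series}
Let $0<r_n<1/n$, and put $w_n:=n/|\log r_n|$.
\begin{enumerate}
\item If $\sum_{n}w_n<\infty$, then $\Ca(S)=0$.
\item If $\sum_{p\text{ prime}}w_p=\infty$, then $\Ca(S)=\Ca([0,1])$.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:phase} is the case $w_n=n^{1-\alpha}$. Indeed, for $\alpha>2$ the first series converges, while for $\alpha\le2$ we have $w_p\ge1/p$, and $\sum_p1/p=\infty$ by Euler's theorem. Part~(2) also covers the subexponential case $|\log r_n|=o(n)$ of \cite[Theorem~1.1]{KQ}. Apart from basic measure theory, Euler's theorem and \eqref{eq:arcsine} are the only facts that we quote.

Part~(1) goes back to Lindeberg \cite{Lin} and to Erd\H{o}s and Gillis \cite{EG}, and the difficulty lies in part~(2). Here we keep two ideas of \cite{KQ}: a measure is re-distributed again and again onto deeper levels, and each re-distribution is averaged over prime levels. In \cite{KQ}, the energy after one such step is found by comparing intervals with point charges and evaluating three sums: over single intervals, over pairs within a level, and over pairs from different levels. This uses the separation of the intervals and the Prime Number Theorem, and the density must be made continuous again after each step.

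We replace this analysis by one upper bound for the energy near the diagonal (Lemma~\ref{l:pair}). It rests on the observation that the difference of independent random points of $V_p$ and $V_q$ has, modulo one, a periodic distribution with period $1/\lcm(p,q)$. The cases $p=q$ and $p\ne q$ are treated together, and the levels may overlap. We can therefore average over as long a range of primes as we like, which is why the critical case takes no extra work.

Several other ingredients have precedents. Products of periodic bump functions averaged over primes were used by Kaufman \cite{Ka} to construct measures on well approximable numbers. Persson and Reeve \cite{PR} study limsup sets through weakly convergent measures of bounded energy. Bazarbaev and Rakhimov \cite{BR} give the prime level $p$ a weight of order $1/p$, as we do for $\alpha=2$. Using disjoint intervals and Mertens' theorem, they obtain positive capacity for a related set and the kernel $\log^2|x-y|$. Finally, the count in Lemma~\ref{l:pair} is akin to the overlap estimates of metric Diophantine approximation \cite{Ha}.

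\subsection{Plan of the paper}
In Section~\ref{s:full} we state the re-distribution step and deduce part~(2) of Theorem~\ref{t:series} from it. The step itself is proved in Section~\ref{s:primes}. Section~\ref{s:zero} contains the proof of part~(1).

\section{Full capacity}\label{s:full}

By a \emph{density} we mean a continuous nonnegative function on $[0,1]$ with integral one. Supports are always closed. For $0<\delta<1$ we split the kernel as
\begin{equation}\label{eq:split}
\log\frac1{|x-y|}=K_\delta(x,y)+\log^+\frac{\delta}{|x-y|},
\end{equation}
where $\log^+:=\max(\log,0)$ and $K_\delta(x,y):=-\log\max(|x-y|,\delta)$. The function $K_\delta$ is continuous and nonnegative on $[0,1]^2$, and it increases to the whole kernel as $\delta\downarrow0$.

We re-distribute a density by multiplying it by one of the following functions.

\begin{proposition}\label{p:step}
Suppose that $\sum_{p\text{ prime}}w_p=\infty$. Then there are densities $G_m$ with $\supp G_m\subset U_m$ such that, for every density $f$,
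\[
\lim_{m\to\infty}\int fG_m\,dx=1
\qquad\text{and}\qquad
\limsup_{m\to\infty}I(fG_m)\le I(f).
\]
\end{proposition}

Before proving the proposition, let us see how it gives full capacity.

\begin{proof}[Proof of Theorem~\ref{t:series}, part (2)]
Fix $c>I(\rho)$. The function $\min(\rho,M)$ is continuous on $[0,1]$, its energy is at most $I(\rho)$, and its integral tends to $1$ as $M\to\infty$. Normalizing it for a large $M$, we get a density $f_0$ with $I(f_0)<c$.

Given a density $f_{k-1}$ with $I(f_{k-1})<c$, Proposition~\ref{p:step} provides $m\ge k$ for which the density
\[
f_k:=\frac{f_{k-1}G_m}{\int f_{k-1}G_m\,dx}
\]
again satisfies $I(f_k)<c$. Moreover, $\supp f_k\subset\supp f_{k-1}\cap U_k$.

Let $\mu$ be a weak limit point of the probability measures $f_k\,dx$. Their supports are compact and nested, so $\supp\mu\subset\bigcap_k\supp f_k\subset S$. As $K_\delta$ is continuous and bounded above by the kernel, we have $\iint K_\delta\,d\mu\,d\mu\le c$ for every $\delta$. Monotone convergence gives $I(\mu)\le c$. Thus $\Ca(S)\ge e^{-c}$, and we conclude by letting $c\downarrow I(\rho)$ and using \eqref{eq:arcsine}.
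\end{proof}

\section{Averaging over primes}\label{s:primes}

Place a triangle of area $1/n$ over the middle half of each interval of $V_n$:
\[
g_n(x):=\frac{4}{nr_n}\sum_{j=0}^{n-1}\max\Bigl(1-\frac{4|x-c_{j,n}|}{r_n},\,0\Bigr).
\]
Then $g_n$ is a $\frac1n$-periodic density with $\supp g_n\subset V_n$ and $g_n\le 4/(nr_n)$. The last term of \eqref{eq:split} defines a symmetric bilinear form
\[
I_\delta(f,g):=\iint\log^+\frac{\delta}{|x-y|}\,f(x)g(y)\,dx\,dy.
\]

\begin{lemma}\label{l:pair}
For all positive integers $p,q$ and all $0<\delta<1$,
\[
I_\delta(g_p,g_q)\le 2\delta+\frac8p+\frac{|\log r_p|}{\lcm(p,q)}.
\]
\end{lemma}

We first deduce the proposition, and prove the lemma afterwards.

\begin{proof}[Proof of Proposition~\ref{p:step}]
Choose a finite set $P_m$ of primes $p\ge m$ with $W_m:=\sum_{p\in P_m}w_p\ge m$, and let
\[
G_m:=\frac1{W_m}\sum_{p\in P_m}w_p\,g_p.
\]
This is a density with support in $U_m$. Apply Lemma~\ref{l:pair} to each pair of primes in $P_m$, taking the smaller one as $p$. Since $w_p|\log r_p|=p$, we get
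\[
I_\delta(G_m,G_m)\le2\delta+\frac8m+\frac{2}{W_m^2}\sum_{q\in P_m}w_q\sum_{p\in P_m,\ p\le q}\frac{p}{\lcm(p,q)}.
\]
In the inner sum, the term $p=q$ equals $1$, and there are fewer than $q$ other terms, each equal to $1/q$. So the inner sum is at most $2$, and
\begin{equation}\label{eq:near}
I_\delta(G_m,G_m)\le2\delta+\frac8m+\frac4{W_m}\le2\delta+\frac{12}{m}.
\end{equation}

The measures $g_p\,dx$ and $dx$ give the same mass to each interval $[\frac jp,\frac{j+1}p]$. Hence, for every continuous $\varphi$,
\[
\Bigl|\int\varphi\,G_m\,dx-\int\varphi\,dx\Bigr|\le\max_{|x-y|\le1/m}|\varphi(x)-\varphi(y)|\xrightarrow[m\to\infty]{}0.
\]
In particular, $\int fG_m\,dx\to1$. Also, since $G_m\,dx\to dx$ weakly, the product measures $G_m(x)G_m(y)\,dx\,dy$ converge weakly to $dx\,dy$. Now \eqref{eq:split} gives
\[
I(fG_m)\le\iint K_\delta(x,y)f(x)f(y)\,G_m(x)G_m(y)\,dx\,dy+(\max f)^2I_\delta(G_m,G_m).
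\]
The first term tends to $\iint K_\delta(x,y)f(x)f(y)\,dx\,dy\le I(f)$. By \eqref{eq:near},
\[
\limsup_{m\to\infty}I(fG_m)\le I(f)+2\delta(\max f)^2,
\]
and it remains to let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:pair}]
Let $X$ and $Y$ be independent random points with densities $g_p$ and $g_q$. Put $F(t):=\mathbb P(|X-Y|<t)$ and $N:=\lcm(p,q)$. We claim that
\begin{equation}\label{eq:F}
F(t)\le\frac{8t}{pr_p}\qquad\text{and}\qquad F(t)\le2t+\frac1N.
\end{equation}
The first bound follows from $g_p\le4/(pr_p)$ by conditioning on $Y$. For the second, note that the law of $X-Y$ on the circle $\R/\Z$ is invariant under the rotations by $1/p$ and by $1/q$, and hence under the rotation by $1/N$. Every half-open arc of length $1/N$ therefore has probability $1/N$, and $\lceil 2tN\rceil\le 2tN+1$ such arcs cover the image of $(-t,t)$.

Since $\log^+(\delta/s)=\int_0^\delta\mathbf 1_{\{s<t\}}\,dt/t$, we have $I_\delta(g_p,g_q)=\int_0^\delta F(t)\,dt/t$. Using the first bound in \eqref{eq:F} for $t\le r_p$ and the second for $t>r_p$, we obtain
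\[
I_\delta(g_p,g_q)\le\int_0^{r_p}\frac{8\,dt}{pr_p}+\int_0^\delta2\,dt+\int_{r_p}^1\frac{dt}{Nt}
=\frac8p+2\delta+\frac{|\log r_p|}{N}.\qedhere
\]
\end{proof}

\begin{remark}
Distinct prime levels do overlap, because $1/2$ is a center at every odd level. An argument based on disjointness has to discard the intervals around this point. Lemma~\ref{l:pair} already accounts for them.
\end{remark}

\section{Zero capacity}\label{s:zero}

For this half we use the Cauchy--Schwarz argument of \cite[Section~4]{KQ}, given here in full.

\begin{proof}[Proof of Theorem~\ref{t:series}, part (1)]
Let $\mu$ be a probability measure with $\mu(S)=1$, and fix $m$. List the intervals of all the levels $n\ge m$ as $J_1,J_2,\dots$, and let $\ell_k$ be the length of $J_k$. The sets $A_k:=J_k\setminus\bigcup_{i<k}J_i$ are disjoint and cover $S$, and the kernel is at least $|\log\ell_k|$ on $A_k\times A_k$. Therefore
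\[
1=\Bigl(\sum_k\mu(A_k)\Bigr)^2
\le\Bigl(\sum_k\mu(A_k)^2|\log\ell_k|\Bigr)\Bigl(\sum_k\frac1{|\log\ell_k|}\Bigr)
\le I(\mu)\sum_{n\ge m}w_n.
\]
The last sum tends to zero as $m\to\infty$. Hence $I(\mu)=\infty$, and $\Ca(S)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR}
S.~Bazarbaev and K.~Rakhimov,
\emph{Exact logarithmic Hausdorff and capacity exponents of the non-Brjuno set},
arXiv:2608.29779 (2026).

\bibitem{EG}
P.~Erd\H{o}s and J.~Gillis,
\emph{Note on the transfinite diameter},
J. London Math. Soc. \textbf{12} (1937), 185--192.

\bibitem{GK}
A.~Gorodetski and V.~Kleptsyn,
\emph{Parametric Furstenberg theorem on random products of $SL(2,\R)$ matrices},
Adv. Math. \textbf{378} (2021), 107522.

\bibitem{Ha}
G.~Harman,
\emph{Metric Number Theory},
Clarendon Press, Oxford, 1998.

\bibitem{Ka}
R.~Kaufman,
\emph{On the theorem of Jarn\'{\i}k and Besicovitch},
Acta Arith. \textbf{39} (1981), 265--267.

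\bibitem{KQ}
V.~Kleptsyn and F.~Quintino,
\emph{Phase transition of capacity for the uniform $G_\delta$-sets},
arXiv:1910.07653 (2019).

\bibitem{Lin}
J.~W.~Lindeberg,
\emph{Sur l'existence de fonctions d'une variable complexe et de fonctions harmoniques born\'ees},
Ann. Acad. Sci. Fenn. Ser.~A \textbf{11} (1918), no.~6.

\bibitem{PR}
T.~Persson and H.~W.~J.~Reeve,
\emph{A Frostman type lemma for sets with large intersections, and an application to Diophantine approximation},
arXiv:1302.0954 (2013).

\bibitem{Q}
F.~Quintino,
\emph{Logarithmic capacity of random $G_\delta$-sets},
arXiv:2012.01593 (2020).

\bibitem{Si}
B.~Simon,
\emph{Equilibrium measures and capacities in spectral theory},
Inverse Probl. Imaging \textbf{1} (2007), 713--772; arXiv:0711.2700.

\end{thebibliography}

\end{document}
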